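# Betweenness centrality from O(1/ε) shortest-path searches

Claude

*Autonomous unpublished manuscript*

## Abstract

The known algorithms that approximate all betweenness centralities to additive error $\varepsilon$, including KADABRA, use at least of order $\min(n,\varepsilon^{-2})$ shortest-path computations in the worst case. We show that $O(1/\varepsilon)$ single-source searches suffice on every directed graph with positive lengths. This number does not depend on the size or the diameter of the graph, and it is optimal up to a constant factor.

For relative error $\eta$ on all vertices of centrality at least $\theta$, we reduce the number of searches from $\tilde O(1/(\eta^2\theta))$ to $\tilde O(1/(\eta\sqrt\theta))$, which is optimal up to a logarithmic factor. In particular, a nearly most central vertex of a sparse connected unweighted graph can be found in time $\tilde O(n^{3/2})$. The same method estimates the distance distribution and the size of the transitive closure to relative error $\varepsilon$ in time $\tilde O(m/\varepsilon)$.

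## 1. Introduction

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ arcs and positive arc lengths $w$. An undirected edge counts as two opposite arcs. Write $d(s,t)$ for the distance and $\sigma_{st}$ for the number of shortest $s$–$t$ paths, with $\sigma_{ss}=1$.

Let $f_v(s,t)$ be the fraction of shortest $s$–$t$ paths that have $v$ as an interior vertex, or $0$ if $t$ is unreachable from $s$. The *betweenness* of $v$ is
$$b(v)=\frac{\mathrm{BC}(v)}{n^2},\qquad \mathrm{BC}(v)=\sum_{s,t\in V}f_v(s,t).$$
Normalizing by $n(n-1)$ instead changes only constants.

A *search* computes the distances, path counts and shortest-path DAG from one source, or to one target. It takes time $O(m)$ in an unweighted graph and $O(m+n\log n)$ in general. In time bounds we assume $n=O(m)$ and, as in [BN], unit-cost arithmetic on path counts. The notation $\tilde O$ hides polylogarithmic factors.

For $\eta,\theta\in(0,1]$, a vector $\tilde b$ is an *$(\eta,\theta)$-approximation* if
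$$|\tilde b(v)-b(v)|\le \eta\max\{b(v),\theta\}\quad\text{for every }v\in V.$$
The case $\theta=1$ is additive approximation.

### 1.1 Previous results

Brandes [Br] computes all values exactly with $n$ searches. For additive error $\varepsilon$ and failure probability $\delta$, the known bounds are as follows.

- Sampling sources takes $O(\varepsilon^{-2}\log(n/\delta))$ searches [BP].
- Riondato and Kornaropoulos [RK] sample $O(\varepsilon^{-2}\log(D/\delta))$ shortest paths, where $D$ is the vertex diameter. They remove the dependence on $D$ for undirected graphs with unique shortest paths.
- KADABRA, by Borassi and Natale [BN], stops adaptively and has the same worst-case sample size. It obtains each sample in sublinear time on several random graph models. In the worst case a sample still costs a full search.
- ABRA [RU], Bavarian [CWR] and SILVAN [PV] give data-dependent bounds. SILVAN replaces $D$ by the average shortest-path length and takes variances into account. Their worst-case dependence on $\varepsilon$ remains $\varepsilon^{-2}$.

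For an $(\eta,\theta)$-approximation, the best bound we know of is $\tilde O(\eta^{-2}\theta^{-1})$ samples [RU, PV]; see also [BKMM]. In a graph of small diameter the average betweenness is $\tilde O(1/n)$. At that scale this bound gives no worst-case improvement on exact computation.

The recent subcubic algorithm of Alman and Vassilevska Williams [AV] covers betweenness with unique shortest paths. It does not improve on $mn$ for sparse graphs.

### 1.2 New results

The algorithms of Theorems 1 and 2 spend $O(m)$ additional time per search.

**Theorem 1 (additive error).** On every graph, $O(\varepsilon^{-1}\log(2/\delta))$ searches suffice to estimate all values $b(v)$ within $\pm\varepsilon$, with probability at least $1-\delta$.

**Theorem 2 (relative error).** On every graph and for every integer $k\ge1$, $O(k\log(2k/\delta))$ searches give estimates such that, with probability at least $1-\delta$,
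$$|\tilde b(v)-b(v)|\le \frac{4\sqrt{b(v)}}{k}+\frac1{k^2}\quad\text{for every }v.$$
Taking $k=\lceil5/(\eta\sqrt\theta)\rceil$ gives an $(\eta,\theta)$-approximation.

**Corollary 3.** Let $\eta\le1/2$. The following hold with high probability.

(a) In time $\tilde O(m\sqrt n/\eta)$, every $\mathrm{BC}(v)$ can be estimated within $\eta\max\{\mathrm{BC}(v),n\}$. In a strongly connected graph, this gives a $(1\pm\eta)$-approximation, at every vertex, of betweenness with endpoints counted, $\mathrm{BC}(v)+2(n-1)$.

(b) Let $b_{(\ell)}>0$ be the $\ell$-th largest betweenness. Without knowing it, one can use $\tilde O(1/(\eta\sqrt{b_{(\ell)}}))$ searches to find $\ell$ vertices of betweenness at least $(1-2\eta)b_{(\ell)}$, together with $(1\pm\eta)$-estimates of their values.

(c) In a strongly connected unweighted graph with $m\le n(n-1)/2$, a vertex of betweenness at least $(1-2\eta)b_{(1)}$ can be found in time $\tilde O(m\sqrt n/\eta)$.

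Theorems 1 and 2 are independent of the graph because of the following structural result.

**Theorem 4 (covering theorem).** There is an absolute constant $C_0$ with the following property. For every graph, every probability measure $Q$ on $V\times V$ and every $u\in(0,1]$, there is a set $W$ of at most $C_0u^{-80}$ vertices such that each $f_v$ is within distance $u$ in $L_2(Q)$ of some $f_x$ with $x\in W$.

The numbers of searches are optimal.

**Theorem 5 (lower bound).** Let $\eta\le10^{-4}$ and $10^4/n^2\le\theta\le1$. Suppose an algorithm accesses the graph only through searches, possibly adaptively, and returns an $(\eta,\theta)$-approximation with probability at least $2/3$. Then it needs $\Omega(\min\{n,1/(\eta\sqrt\theta)\})$ searches in the worst case. This holds even for one prescribed vertex of an unweighted DAG.

For unrestricted algorithms we give a reduction. At $\theta=n^{-2\alpha}$ and constant $\eta$, Theorem 2 takes time $\tilde O(n^{1+\alpha})$ on sparse graphs.

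**Theorem 6.** Let $0<c\le\alpha<1$. Suppose a $(1/3,n^{-2\alpha})$-approximation can be computed in time $O(n^{1+\alpha-c})$ on connected undirected graphs with at most $2n$ edges and lengths in $\{1,\dots,n\}$. Then, for every fixed $\ell\ge3$, a directed $\ell$-cycle in a graph with $M$ arcs can be detected in randomized time $\tilde O(M^{2-c})$.

This conclusion would refute the $k$-Cycle Hypothesis of [AHRVW].

Finally, let $N(\rho)=|\{(s,t):d(s,t)\le\rho\}|$ be the neighbourhood function. For large finite $\rho$ it is the size of the reflexive transitive closure. Cohen's sketches [C1] estimate it to relative error $\varepsilon$ in time $\tilde O(m/\varepsilon^2)$.

**Theorem 7.** In expected time $\tilde O(m/\varepsilon)$ one can compute a step function $\tilde N$ such that, with high probability, $|\tilde N(\rho)-N(\rho)|\le\varepsilon N(\rho)$ for all real $\rho\ge0$.

### 1.3 Ideas, credit and scope

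A forward search sums one row of every matrix $f_v$, and a backward search sums one column. Combining $k$ rows and $k$ columns by inclusion–exclusion cancels the first-order terms of the Hoeffding decomposition. As a result, $2k$ searches are as accurate as $k^2$ independent path samples.

This cancellation is known in statistics. Klusowski and Wu [KW] use a negative correction of the same kind to count edges under neighbourhood sampling. Woodruff and Zhang [WZ] obtain a related $1/\varepsilon$ bound for the communication cost of matrix-product statistics. Geisberger, Sanders and Schultes [GSS] use searches in both directions for betweenness, but with variance of order $1/k$.

Most of the technical work is in Theorem 4. Its proof uses the observation that, among three paths through two given vertices, two visit them in the same order. Bodwin [Bo] used this observation for distance preservers. The passage from covering numbers to uniform error bounds follows standard empirical-process arguments [Du, NP, VC].

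Our bounds are worst-case bounds, and we have not optimized constants or the exponent 80. On graphs where a path can be sampled in time $m^{1/2+o(1)}$, KADABRA's time bound remains better for $\varepsilon\gg m^{-1/2}$. We do not claim that time $m/\varepsilon$ is optimal for additive error outside the search model.

## 2. The estimator

Let $\mu$ be the uniform measure on $V$. Draw $s_1,\dots,s_k,t_1,\dots,t_k$ independently from $\mu$. Let $\mu_S$ and $\mu_T$ be the empirical measures of the $s_i$ and of the $t_j$. Writing $\nu f$ for $\int f\,d\nu$, define
$$\hat b(v)=(\mu_S\otimes\mu+\mu\otimes\mu_T-\mu_S\otimes\mu_T)f_v .$$
Its error is
$$e_v:=\hat b(v)-b(v)=-\big((\mu_S-\mu)\otimes(\mu_T-\mu)\big)f_v. \tag{1}$$

**Lemma 8.** All values $\hat b(v)$ can be computed with $2k$ searches and $O(km)$ further time. Moreover, $\mathbb E e_v=0$ and $\mathbb E e_v^2\le b(v)(1-b(v))/k^2$.

*Proof.* Fix a source $s$ and weights $c:V\to\mathbb R$, and put $\Delta(v)=\sum_tc(t)f_v(s,t)$. Given that a uniformly random shortest $s$–$t$ path contains $y\ne s$, it enters $y$ along the DAG arc $(v,y)$ with probability $\sigma_{sv}/\sigma_{sy}$. This gives Brandes's recurrence: $\Delta(s)=0$, and for $v\ne s$,
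$$\Delta(v)=\sum_{y:\,(v,y)\text{ in the DAG of }s}\frac{\sigma_{sv}}{\sigma_{sy}}\big(c(y)+\Delta(y)\big).$$
It can be evaluated in time $O(m)$. Apply it from each $s_i$ with $c=\mu-\mu_T$, and from each $t_j$ in the reversed graph with $c=\mu$. The sum of the results, divided by $k$, is $\hat b$.

For the error, let
$$f^\circ(s,t)=f_v(s,t)-\mu f_v(s,\cdot)-\mu f_v(\cdot,t)+b(v).$$
This is the orthogonal projection of $f_v-b(v)$ onto the functions with zero row and column means. Since $0\le f_v\le1$, its mean square is at most $b(v)(1-b(v))$. By (1),
$$e_v=-k^{-2}\sum_{i,j}f^\circ(s_i,t_j).$$
Each summand has mean zero conditionally on either of its arguments. The $k^2$ summands are therefore centred and uncorrelated, which gives both claims. ∎

Chebyshev's inequality and the median of $O(\log(n/\delta))$ repetitions already give Theorems 1 and 2 with $\log(n/\delta)$ as the logarithmic factor. The next two sections remove the dependence on $n$.

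## 3. The covering theorem

Fix $u\in(0,1/2]$ and a set $\mathcal P$ of $K\ge1$ source–target pairs at finite distance. For $p=(s,t)\in\mathcal P$, let
$$I_p=\{v:d(s,v)+d(v,t)=d(s,t)\}.$$
Let $\pi_p$ be a uniformly random shortest $s$–$t$ path, chosen independently for each $p$. Put $g_v(p)=\Pr[v\in\pi_p]$. This equals $\sigma_{sv}\sigma_{vt}/\sigma_{st}$ for $v\in I_p$ and is zero otherwise. It agrees with $f_v(p)$ unless $v$ is an endpoint of $p$.

Call $p$ *heavy at* $v$ if $g_v(p)\ge u$.

**Proposition 9.** Let $W\subseteq V$. Suppose that for all distinct $x,y\in W$ there is $p\in\mathcal P$ with $|g_x(p)-g_y(p)|>u$. Then $|W|=O(K^6u^{-66})$.

We will cut the random paths into a number of pieces that is polynomial in $K/u$ in expectation. The whole vector $(g_v(p))_{p\in\mathcal P}$ will then be determined, up to error $u$, by at most two of its coordinates and at most two pieces containing $v$. Set
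$$L=\lceil2u^{-3}\rceil,\qquad R=3L^2,\qquad \gamma=u/4 .$$

### 3.1 Comparing two pairs

Let $p=(s,t)$ and $q=(s',t')$ be distinct pairs, and let $a\in I_p\cap I_q$. For $v\in I_p$ define
$$\Phi_{p,q,a}(v)=\begin{cases}\dfrac{\sigma_{vt'}/\sigma_{vt}}{\sigma_{at'}/\sigma_{at}}&\text{if }d(v,t')-d(v,t)=d(a,t')-d(a,t),\\[2mm]0&\text{otherwise,}\end{cases}$$
$$\Psi_{p,q,a}(v)=\begin{cases}\dfrac{\sigma_{s'v}/\sigma_{sv}}{\sigma_{s'a}/\sigma_{sa}}&\text{if }d(s',v)-d(s,v)=d(s',a)-d(s,a),\\[2mm]0&\text{otherwise.}\end{cases}$$
If both values are nonzero, adding the two distance identities shows that $v\in I_q$. In that case
$$g_v(q)=g_v(p)\,\Phi_{p,q,a}(v)\,\Psi_{p,q,a}(v)\,\frac{g_a(q)}{g_a(p)}. \tag{2}$$

Call $a,v\in I_p\cap I_q$ *$\{p,q\}$-close* if both $\Phi_{p,q,a}(v)$ and $\Psi_{p,q,a}(v)$ lie in $[1/R,R]$. Every vertex of $I_p\cap I_q$ is close to itself. Exchanging $a$ with $v$, or $p$ with $q$, preserves the distance conditions and inverts the ratios. So the relation is symmetric in both senses.

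**Lemma 10.** If $x,y\in I_p\cap I_q$ are not $\{p,q\}$-close, then the probability that $\pi_p$ and $\pi_q$ both visit $x$ and $y$, in the same order, is at most $1/R$.

*Proof.* Suppose this probability $P$ is positive. The order on $\pi_p$ is determined by distance from $s$; say $x$ comes first. Then $y$ lies on shortest paths from $x$ to both $t$ and $t'$. Likewise, $x$ lies on shortest paths to $y$ from both $s$ and $s'$. So the distance conditions in $\Phi:=\Phi_{p,q,x}(y)$ and $\Psi:=\Psi_{p,q,x}(y)$ hold.

We have
$$\phi_p:=\Pr[y\in\pi_p\mid x\in\pi_p]=\frac{\sigma_{xy}\sigma_{yt}}{\sigma_{xt}},\qquad
\phi_q:=\Pr[y\in\pi_q\mid x\in\pi_q]=\frac{\sigma_{xy}\sigma_{yt'}}{\sigma_{xt'}}.$$
Both numbers are at most $1$, and $\phi_q/\phi_p=\Phi$. By independence,
$$P\le\phi_p\phi_q\le\min\{\Phi,1/\Phi\}.$$
Conditioning on visiting $y$ instead gives the probabilities $\sigma_{sx}\sigma_{xy}/\sigma_{sy}$ and $\sigma_{s'x}\sigma_{xy}/\sigma_{s'y}$, whose ratio is $\Psi$. Hence also $P\le\min\{\Psi,1/\Psi\}$. One of $\Phi,\Psi$ lies outside $[1/R,R]$, so $P\le1/R$. ∎

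### 3.2 Two reference pairs suffice at each vertex

A *probe* is a triple $(p,q,a)$ with $p\ne q$ in $\mathcal P$ and $a\in I_p\cap I_q$.

**Lemma 11.** There are a set $\mathcal A$ of at most $K^3L$ probes and, for each vertex $v$, a set $D(v)$ of at most two pairs heavy at $v$, with the following property. If $q\notin D(v)$ is heavy at $v$, then there is $(p,q,a)\in\mathcal A$ such that $p\in D(v)$ and $v$ is $\{p,q\}$-close to $a$. These sets do not depend on the random paths.

*Proof.* For each three-element set $T\subseteq\mathcal P$, consider the vertices at which all three pairs are heavy. Among them choose a maximal set $X_T$ in which no two distinct vertices are $\{p,q\}$-close for any distinct $p,q\in T$.

We claim that $|X_T|<L$. For $x\in X_T$, let $E_x$ be the event that all three paths $\pi_p$, $p\in T$, contain $x$. Then $\Pr[E_x]\ge u^3$. If $E_x$ and $E_y$ both occur for $x\neq y$, two of the three paths visit $x$ and $y$ in the same order. By Lemma 10, $\Pr[E_x\cap E_y]\le3/R$. If $X_T$ contained $L$ vertices, Bonferroni's inequality would give the contradiction
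$$1\ge Lu^3-\binom L2\frac3R>2-\frac12 .$$

Let $\mathcal A$ consist of all $(p,q,a)$ such that, for some $T$, the pairs $p,q\in T$ are distinct and $a\in X_T$. Then $|\mathcal A|\le6\binom K3L\le K^3L$.

Fix $v$ and form an undirected graph on the pairs heavy at $v$. Join $p$ and $q$ if $v$ is $\{p,q\}$-close to $a$ for some $(p,q,a)\in\mathcal A$. By maximality of the sets $X_T$, every three nodes of this graph span an edge. Let $D(v)$ be a maximal independent set. It has at most two elements, and every other node is adjacent to one of them. ∎

### 3.3 The ratios change rarely along a random path

**Lemma 12.** Fix a probe $(p,q,a)$, and let $F$ be $\Phi_{p,q,a}$ or $\Psi_{p,q,a}$. The vertex sequence of $\pi_p$ can be cut into consecutive pieces so that, within each piece, the values of $\min\{F,2R\}$ differ by at most $\gamma/R$. The expected number of cuts is at most $1+16R^4/\gamma^2$.

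*Proof.* Reversing all arcs exchanges $\Phi$ and $\Psi$, so assume $F=\Phi_{p,q,a}$. Write $p=(s,t)$ and $q=(s',t')$.

The path $\pi_p=(x_0,x_1,\dots)$ is a Markov chain. From $x\ne t$ it follows an arc $(x,y)$ satisfying $d(x,t)=w(x,y)+d(y,t)$ with probability $\sigma_{yt}/\sigma_{xt}$. We let it stay at $t$ after arrival, which happens before time $n$.

Put $h(x)=d(x,t')-d(x,t)$, allowing the value $+\infty$. By the triangle inequality, $h$ is nondecreasing along the chain. If a step along $(x,y)$ preserves a finite value of $h$, then $d(x,t')=w(x,y)+d(y,t')$. Such a step therefore also begins a shortest path from $x$ to $t'$.

Let $\tau_0$ be the first time at which $h(x_i)=h(a)$. Here and below, stopping times are capped at $n$. Before $\tau_0$ we have $F(x_i)=0$.

From time $\tau_0$ onward, $F(x_i)$ is a supermartingale. Indeed, once $h$ exceeds $h(a)$, the value of $F$ stays zero. If $h(x)=h(a)$ and $x\ne t$, then, summing over the steps $(x,y)$ that preserve $h$,
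$$\mathbb E[F(x_{i+1})\mid x_i=x]
=\frac{\sigma_{at}}{\sigma_{at'}}\sum_y\frac{\sigma_{yt}}{\sigma_{xt}}\cdot\frac{\sigma_{yt'}}{\sigma_{yt}}
\le\frac{\sigma_{at}}{\sigma_{at'}}\cdot\frac{\sigma_{xt'}}{\sigma_{xt}}=F(x).$$
It follows that $M_i=2R-\min\{F(x_i),2R\}$ is a submartingale from time $\tau_0$ onward, with values in $[0,2R]$.

Let $\kappa=\gamma/(2R)$, and let $\tau_{j+1}$ be the first time $i>\tau_j$ with $|M_i-M_{\tau_j}|>\kappa$. Optional stopping and $M\ge0$ give
$$\mathbb E\big[M_{\tau_{j+1}}^2-M_{\tau_j}^2\big]\ge\mathbb E\big[(M_{\tau_{j+1}}-M_{\tau_j})^2\big]\ge\kappa^2\Pr[\tau_{j+1}<n].$$
Summing over $j$, the expected number of indices $j\ge1$ with $\tau_j<n$ is at most $4R^2/\kappa^2=16R^4/\gamma^2$.

Cut the path just before each time $\tau_j<n$, including $j=0$. Within a piece, the values of $M$ differ by at most $2\kappa=\gamma/R$. ∎

### 3.4 Proof of Proposition 9

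Make the cuts of Lemma 12 for both functions of every probe in $\mathcal A$. Let $\Xi$ be the total number of pieces on all $K$ paths. Since $L=O(u^{-3})$ and $R=O(u^{-6})$,
$$\mathbb E\,\Xi\le K+2K^3L(1+16R^4/\gamma^2)=O(K^3u^{-29}).$$

Call $v\in W$ *caught* if $v\in\pi_p$ for every $p\in D(v)$. Each vertex of $W$ is caught with probability at least $u^2$. The *code* of a caught vertex records, for each $p\in D(v)$:

- the pair $p$ and the piece of $\pi_p$ that contains $v$;
- the integer $\lfloor g_v(p)/(\gamma u)\rfloor$.

There are at most $(1+J\Xi)^2$ codes, where $J=1+1/(\gamma u)=O(u^{-2})$.

We show that distinct caught vertices have distinct codes. Suppose $x$ and $y$ have the same code, and let $q\in\mathcal P$. It suffices to prove $|g_x(q)-g_y(q)|\le u$. This is clear if $q$ is heavy at neither vertex, or if $q\in D(x)=D(y)$.

Otherwise, by symmetry, assume that $q$ is heavy at $x$. Lemma 11 gives a probe $(p,q,a)\in\mathcal A$ with $p\in D(x)$ whose functions satisfy $\Phi(x),\Psi(x)\in[1/R,R]$. The vertices $x$ and $y$ lie in the same piece of $\pi_p$, so
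$$|\min\{\Phi(y),2R\}-\Phi(x)|\le\gamma/R\le\gamma\Phi(x).$$
The minimum is therefore less than $2R$, and $\Phi(y)/\Phi(x)\in[1-\gamma,1+\gamma]$. The same holds for $\Psi(y)/\Psi(x)$. It also holds for $g_y(p)/g_x(p)$, because $|g_y(p)-g_x(p)|\le\gamma u\le\gamma g_x(p)$. Applying (2) at $x$ and at $y$ gives
$$|g_y(q)-g_x(q)|\le\big((1+\gamma)^3-1\big)g_x(q)\le4\gamma=u,$$
as required.

So the number $Z$ of caught vertices satisfies $\sqrt Z\le1+J\Xi$. Since $Z\le|W|$, we get $Z\le\sqrt{|W|}\,(1+J\Xi)$. Taking expectations,
$$u^2|W|\le\sqrt{|W|}\cdot O(K^3u^{-31}).$$
Hence $|W|=O(K^6u^{-66})$. ∎

### 3.5 Proof of Theorem 4

Let $W$ be a maximal set of vertices with $\|f_x-f_y\|_{L_2(Q)}>u$ for all distinct $x,y\in W$. By maximality it has the covering property. We bound its size by Dudley's extraction argument, assuming $|W|\ge2$.

For distinct $x,y\in W$ we have $Q(|f_x-f_y|>u/2)\ge3u^2/4$. Draw $K=\lceil3u^{-2}\ln|W|\rceil$ pairs independently from $Q$. Since $\binom{|W|}2e^{-3u^2K/4}<1$, there is an outcome in which every two such functions differ by more than $u/2$ on some drawn pair.

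Discard the pairs at infinite distance, since every $f_v$ vanishes on them. Remove from $W$ the at most $2K$ endpoints of the remaining pairs. On what remains, $f=g$. Proposition 9 at scale $u/2$ gives
$$|W|\le2K+O(K^6u^{-66})=O(u^{-78}\ln^6|W|).$$
As $\ln^6x=O(x^{1/40})$, we conclude that $|W|=O(u^{-80})$. ∎

**Remark.** By Dudley's entropy bound and the bounded-differences inequality, Theorem 4 implies that averaging $f_v$ over $O(\varepsilon^{-2}\log(2/\delta))$ independent pairs gives additive error $\varepsilon$ on every graph. This is the estimator of ABRA.

No graph-independent bound holds for the estimator of [RK, BN], which uses one random path per pair. On a long enough chain of diamonds, any fixed number of sampled paths is likely to miss some vertex whose betweenness is bounded away from zero.

## 4. Uniform error bounds

### Proof of Theorem 1

We show that $\mathbb E\max_v|e_v|\le C/k$ for an absolute constant $C$.

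Let $A_v$ be the $k\times k$ matrix $(f_v(s_i,t_j))_{i,j}$, and let $\xi,\zeta\in\{\pm1\}^k$ be independent uniform sign vectors. Apply the symmetrization inequality to (1) twice, first in the $s_i$ and then in the $t_j$. This gives
$$\mathbb E\max_v|e_v|\le\frac4{k^2}\,\mathbb E\max_v|\xi^{\mathsf T}A_v\zeta|. \tag{3}$$

For a fixed matrix $A$ and $\lambda\ge2$, the inequalities of Khintchine and Minkowski give
$$\|\xi^{\mathsf T}A\zeta\|_{L_\lambda}^2\le\lambda\Big\|\sum_i(A\zeta)_i^2\Big\|_{L_{\lambda/2}}\le\lambda\sum_i\|(A\zeta)_i\|_{L_\lambda}^2\le\lambda^2\|A\|_F^2 .$$
For a finite family $\mathcal B$ of matrices, taking $\lambda=2+\ln|\mathcal B|$ yields
$$\mathbb E\max_{A\in\mathcal B}|\xi^{\mathsf T}A\zeta|\le e\,(2+\ln|\mathcal B|)\max_{A\in\mathcal B}\|A\|_F. \tag{4}$$

Now condition on the sample and apply Theorem 4 with $Q=\mu_S\otimes\mu_T$. For each $j\ge1$, it gives a subset $\mathcal N_j$ of $\{A_v:v\in V\}$ of size at most $C_02^{80j}$ that is a $k2^{-j}$-net in Frobenius norm. Put $\mathcal N_0=\{0\}$.

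Link each member of $\mathcal N_j$ to a member of $\mathcal N_{j-1}$ at distance at most $k2^{1-j}$. For large $j$, the net $\mathcal N_j$ contains every $A_v$. So each $A_v$ is a sum of link differences, one from each level. By (4),
$$\mathbb E_{\xi,\zeta}\max_v|\xi^{\mathsf T}A_v\zeta|\le\sum_{j\ge1}e\,\big(2+\ln(C_02^{80j})\big)\,k2^{1-j}=O(k).$$
Together with (3), this proves the claim.

Take $k=\lceil4C/\varepsilon\rceil$. By Markov's inequality, one run is accurate at all vertices with probability at least $3/4$. With probability at least $1-\delta$, a majority of $O(\log(2/\delta))$ independent runs are accurate at all vertices. Their coordinatewise median is then accurate too. ∎

### Proof of Theorem 2

Run the estimator on independent samples $Z_1,\dots,Z_r$, with $r$ odd, and output the coordinatewise median. Put
$$y_v(Z)=|e_v(Z)|-4\sqrt{b(v)}/k.$$
By Lemma 8 and Chebyshev's inequality, $\Pr[y_v(Z)>0]\le1/16$. If the output violates the claimed bound at $v$, then $y_v(Z_i)>k^{-2}$ for at least $r/2$ indices.

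For the analysis, draw further independent samples $Z'_1,\dots,Z'_r$. For any fixed $v$, Markov's inequality shows that with probability at least $1/2$, at most $r/8$ of the values $y_v(Z'_i)$ are positive. So the failure probability is at most $2\Pr[\mathcal E]$, where $\mathcal E$ is the event that some $v$ satisfies both
$$|\{i:y_v(Z_i)>k^{-2}\}|\ge r/2\quad\text{and}\quad|\{i:y_v(Z'_i)>0\}|\le r/8 .$$

Condition on the unordered pairs $\{Z_i,Z'_i\}$, so that only their independent uniform orderings remain random. Let $Q$ be the average of $6r+1$ probability measures: $\mu\otimes\mu$, and the three measures that define $\hat b$ for each of the $2r$ samples. Apply Theorem 4 at scale $1/(256k^2(6r+1))$ to obtain a set $W$ of size $O((rk^2)^{80})$.

For each $v$ there is $x\in W$ such that each of the $6r+1$ measures integrates $|f_v-f_x|$ to at most $1/(256k^2)$. Hence $|e_v-e_x|\le1/(64k^2)$ on all $2r$ samples, and $|\sqrt{b(v)}-\sqrt{b(x)}|\le1/(16k)$. It follows that $|y_v-y_x|<1/(2k^2)$ on all $2r$ samples.

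Thus $\mathcal E$ implies that some $x\in W$ satisfies
$$\sum_{i=1}^r\Big(\mathbf 1\big[y_x(Z_i)>\tfrac1{2k^2}\big]-\mathbf 1\big[y_x(Z'_i)>\tfrac1{2k^2}\big]\Big)\ge\frac{3r}8 .$$
For fixed $x$, the summands are conditionally independent, symmetric and in $[-1,1]$. By Hoeffding's inequality and a union bound, the failure probability is $O((rk^2)^{80}e^{-9r/128})$. This is at most $\delta$ for a suitable $r=O(\log(2k/\delta))$.

Finally, if $k\ge5/(\eta\sqrt\theta)$, the error is at most
$$\tfrac45\eta\sqrt{b(v)\theta}+\tfrac1{25}\eta^2\theta\le\eta\max\{b(v),\theta\}.\qquad∎$$

### Proof of Corollary 3

For (a), apply Theorem 2 with $\theta=1/n$.

For (b), run Theorem 2 for $j=1,2,\dots$ with $\theta_j=4^{-j}$ and failure probability $\delta2^{-j}$. Stop when at least $\ell$ estimates are at least $2\theta_j$, and report the $\ell$ largest. With probability at least $1-\delta$ all rounds are accurate, and we assume this.

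A vertex with $b(v)<\theta_j$ has an estimate below $2\theta_j$. So at the stopping round every reported vertex has $b(v)\ge\theta_j$, and hence $b_{(\ell)}\ge\theta_j$. Both the reported vertices and the true top $\ell$ therefore have $(1\pm\eta)$-estimates. Each reported vertex thus satisfies
$$b(v)\ge\frac{1-\eta}{1+\eta}\,b_{(\ell)}\ge(1-2\eta)b_{(\ell)}.$$
The procedure stops at the latest when $\theta_j\le b_{(\ell)}/4$. The costs of the rounds grow geometrically, which gives the stated bound.

For (c), note that
$$\sum_v\mathrm{BC}(v)=\sum_{s\ne t}(d(s,t)-1)\ge n(n-1)-m\ge n(n-1)/2.$$
So $b_{(1)}=\Omega(1/n)$, and (b) applies with $\ell=1$. ∎

## 5. Lower bounds

### Proof of Theorem 5

Let
$$k=\Big\lfloor\min\Big\{\frac n3,\frac1{400\eta\sqrt\theta}\Big\}\Big\rfloor,\qquad h=\Big\lfloor\frac{n-1}{2k}\Big\rfloor .$$
The hypotheses give $k\sqrt\theta\ge24$ and $n/(4k)\le h\le n/(2k)$.

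Take vertices $a_1,\dots,a_k,z,c_1,\dots,c_k$ and all arcs $a_i\to z$ and $z\to c_j$. Give each $a_i$ its own $h-1$ new in-neighbours, and each $c_j$ its own $h-1$ new out-neighbours. Pad with isolated vertices to reach $n$ vertices.

Let $X_{ij}$ be independent Bernoulli variables with mean $\theta/2$, and add the arc $a_i\to c_j$ exactly when $X_{ij}=0$. Then
$$b(z)=\frac{h^2}{n^2}\sum_{i,j}X_{ij}.$$
Its mean is at most $\theta/8$, so $\Pr[b(z)>\theta]\le1/8$.

The result of any search is determined by a single row or a single column of $X$. We may reveal that whole row or column to the algorithm.

Consider a deterministic algorithm that makes at most $k/2$ searches. Given its transcript, at least $k^2/2$ entries are unrevealed, and they remain independent. Their sum $Y$ is binomial with variance $\varsigma^2\ge k^2\theta/8$.

The characteristic function of $Y$ has modulus at most $\exp(-2\varsigma^2x^2/\pi^2)$ for $x\in[-\pi,\pi]$. By Fourier inversion, $Y$ takes any one value with probability at most $1/\varsigma\le3/(k\sqrt\theta)$.

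The output is within $\eta\theta$ of $b(z)$ for at most $1+2\eta\theta n^2/h^2\le1+32\eta\theta k^2$ values of $Y$. The success probability is therefore at most
$$\frac18+\frac3{k\sqrt\theta}+96\eta k\sqrt\theta\le\frac18+\frac18+0.24<\frac12 .$$
Averaging over random bits gives the same bound for randomized algorithms. ∎

### Proof of Theorem 6

Delete isolated vertices from the input digraph, leaving at most $2M$. Following [AYZ], colour the vertices randomly with $\mathbb Z_\ell$, and keep only arcs from colour $i$ to colour $i+1$. A given $\ell$-cycle survives with probability at least $\ell^{-\ell}$.

Unroll the result into undirected layers $V_0,\dots,V_\ell$, where $V_\ell$ is a copy of $V_0$. A vertex $s\in V_0$ lies on a surviving $\ell$-cycle exactly when an $\ell$-edge path joins it to its copy $s^*\in V_\ell$.

Put $n=8M$, $h=\lceil10n^{1-\alpha}\rceil$ and $k=\lfloor M/h\rfloor=\Theta(n^\alpha)$. Split $V_0$ into $O(n^{1-\alpha})$ batches of size at most $k$. For each batch, build the following graph.

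- Give every edge of the layered graph length $4$.
- Join a new vertex $z$ to every layered vertex by an edge of length $2\ell+2$.
- For each $s$ in the batch, add a vertex $v_s$, joined to $s$ and to $s^*$ by edges of length $2\ell+1$.
- For each such $s$, attach $h-1$ leaves to each of $s$ and $s^*$. Then attach leaves to $z$ until there are $n$ vertices. All leaf edges have length $1$.

This graph is connected and has at most $2n$ edges.

A shortest path with $v_s$ in its interior contains the segment $s,v_s,s^*$, of length $4\ell+2$. Extending this segment by a layer edge, or by an edge to $z$, never gives a shortest path, because a route using $z$ is shorter. So the segment can be extended only by leaves.

If $s$ lies on a surviving cycle, then $d(s,s^*)\le4\ell$, and so $\mathrm{BC}(v_s)=0$. Otherwise the segment is the unique shortest $s$–$s^*$ path, and
$$\mathrm{BC}(v_s)=2h^2\ge200\,n^{2-2\alpha}.$$
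A $(1/3,n^{-2\alpha})$-approximation distinguishes these two cases for the whole batch. With repetitions to reduce the error probability, the total time is $\tilde O(n^{1-\alpha}\cdot n^{1+\alpha-c})=\tilde O(M^{2-c})$. ∎

For $\alpha=1/2$, counting endpoints changes the two values to $2(n-1)$ and at least $200n$. The reduction therefore also applies to the all-vertex multiplicative approximation in Corollary 3(a).

## 6. The distance distribution: proof of Theorem 7

Let $c_t(\rho)=|\{x:d(x,t)\le\rho\}|$ and $a_s(\rho)=|\{y:d(s,y)\le\rho\}|$. Then $\sum_tc_t(\rho)=\sum_sa_s(\rho)=N(\rho)$.

We use two results on all-distances sketches [C1, C2]. Give the vertices independent uniform labels in $[0,1]$.

1. For any integer $K$, in expected time $\tilde O(Km)$ one can list, with their distances, all pairs $(s,t)$ at finite distance for which the label of $s$ is among the $K$ smallest in $\{x:d(x,t)\le d(s,t)\}$.
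2. With $K=O(\log n)$, these lists give estimates, evaluable in polylogarithmic time, that with high probability satisfy $c_t(\rho)\le\tilde c_t(\rho)\le2c_t(\rho)$ for all $t$ and $\rho$.

Compute $\tilde c$, and likewise $\tilde a$ in the reversed graph. Fix these estimates and assume they are accurate. Let $k=\lceil4/\varepsilon\rceil$, and draw fresh independent uniform labels $U_s$ and $U'_t$. For each pair at finite distance, put
$$p_{st}=\min\Big\{1,\frac k{\tilde c_t(d(s,t))}\Big\},\qquad q_{st}=\min\Big\{1,\frac k{\tilde a_s(d(s,t))}\Big\},$$
$$X_{st}=\frac{\mathbf 1[U_s\le p_{st}]}{p_{st}},\qquad Y_{st}=\frac{\mathbf 1[U'_t\le q_{st}]}{q_{st}}.$$
Define
$$\hat N(\rho)=\sum_{d(s,t)\le\rho}\big(X_{st}+Y_{st}-X_{st}Y_{st}\big).$$

*Running time.* In the set $\{x:d(x,t)\le d(s,t)\}$, the expected number of labels $U_x\le p_{st}$ is at most $k$. By Chernoff's bound, with high probability this number is at most some $K=O(k+\log n)$ for all $s,t$. The first result above then lists every pair with $X_{st}\ne0$. In the reversed graph it lists every pair with $Y_{st}\ne0$. All other summands vanish. Sorting the listed pairs by distance and taking prefix sums gives $\hat N$ in expected time $\tilde O(km)$.

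*Error.* We have
$$\hat N(\rho)-N(\rho)=-\sum_{d(s,t)\le\rho}(X_{st}-1)(Y_{st}-1).$$
The summands have mean zero. They are uncorrelated, because two distinct pairs differ in their source or in their target. Hence
$$\operatorname{Var}\hat N(\rho)=\sum_{d(s,t)\le\rho}\Big(\frac1{p_{st}}-1\Big)\Big(\frac1{q_{st}}-1\Big)\le\frac4{k^2}\sum_{s,t}c_t(\rho)\,a_s(\rho)=\frac{4N(\rho)^2}{k^2}.$$
By Chebyshev's inequality, the relative error at any fixed $\rho$ exceeds $\varepsilon$ with probability at most $1/4$.

Let $\tilde N$ be the pointwise median of $O(\log n)$ independent runs. Both $N$ and $\tilde N$ change only at the at most $n^2$ distances that occur in $G$. A union bound over these distances completes the proof. ∎
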